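\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{{\mathcal O}_K}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ord}{\operatorname{ord}_2}
\newcommand{\Lalg}{L^{(\mathrm{alg})}}

\begin{document}

\title{On the power of 2 dividing the central $L$-values of quadratic twists of elliptic curves with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be an imaginary quadratic field of class number 1, other than $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, and let $E$ be an elliptic curve over $K$ which has complex multiplication by the ring of integers $\cO$ and good reduction above 2. Coates, Kim, Liang and Zhao \cite[Theorem 4.1]{CKLZ} proved that, if $E$ is twisted by a product of $n$ distinct good primes of $\cO$, each congruent to 1 modulo 4, then the algebraic part of the central $L$-value has 2-adic order at least $n-\phi_E$, for an explicit constant $\phi_E$. For curves over $\Q$, they deduced a weak form of the 2-part of the conjecture of Birch and Swinnerton-Dyer. Their proof writes each $L$-value as the trace, from a ray class field, of a value of a non-holomorphic Eisenstein series, and uses the Galois action on these values to average over the twists. It then bounds their denominators by an identity of Swinnerton-Dyer, which runs through the multiples of a torsion point, and it ends with an induction due to Zhao \cite{Z}. Later versions of the method \cite{CLTZ}, \cite{CL} keep the Eisenstein series and the traces. For curves over $\Q$ one can use modular symbols instead \cite{Zh}, \cite{ANS}, but the general bounds found in that way gain at most one factor of 2 from each rational prime, whereas a split prime must here contribute two. The exact Birch--Swinnerton-Dyer formula is now known for these curves when the $L$-value is non-zero \cite{BF}, by the far deeper methods of Iwasawa theory.

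In this note we give a short proof of the theorem of \cite{CKLZ} in full (see Theorem \ref{main} and Corollary \ref{rat}). It rests on a single identity: up to a unit at 2, the $L$-value divided by the period is a signed sum of values of the elliptic function $\wp''/2\wp'$ at points of odd order. The identity comes from taking a second difference in the Dirichlet series, which makes it converge absolutely at $s=1$, at the harmless cost of a factor $-1$ or $-3$. Apart from an additive constant, $\wp''/2\wp'$ is the slope of the tangent to $E$, and so its integrality at 2 can be read off from the Weierstrass equation. Moreover, the same slopes serve for all the twists, and only the signs change. We therefore need no Eisenstein--Kronecker series, no Galois action on their values, no traces, no period lattices of twisted curves, and no identity of Swinnerton-Dyer.

The final induction is Zhao's, as it is used in \cite{CKLZ}, and the other ingredients are classical. The duplication formula which we use corresponds to the case $m=2$ of \cite[Lemma 3.2]{CKLZ}. It is an old device to remove the Weierstrass zeta function from a character sum by multiplying the variable by an auxiliary integer. This is done with $1+\sqrt{-1}$ for the field $\Q(\sqrt{-1})$ in \cite[\S2]{N}, in proving a formula of Birch and Swinnerton-Dyer \cite{BSD}. The device also underlies the formulae of Coates and Wiles \cite{CW} for logarithmic derivatives of elliptic units (see \cite[\S7]{R}), and Proposition \ref{dup} is in essence their case with auxiliary ideal $2\cO$. What we add is the observation that this one case, proved directly, does all the work of Sections 2 and 3 of \cite{CKLZ}. No result of that paper is used in our proofs.

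\section{The duplication argument}

Throughout, $K\subset\C$ and $E$ are as in the Introduction, so that the only units of $\cO$ are $\pm1$. Choose for $E$ an equation
\begin{equation}\label{weq}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6\qquad(a_i\in\cO)
\end{equation}
with discriminant prime to 2, for example a global minimal one. Write $\mathfrak L=\Omega_\infty\cO$ for the period lattice of $dx/(2y+a_1x+a_3)$, and let $\psi_E$ be the Grossencharacter of $E/K$, of conductor $\mathfrak f=f\cO$. We need two basic properties of $\psi_E$ (see \cite[\S5]{R} or \cite[Ch.~II, \S9]{S2}). First, the primes dividing $\mathfrak f$ are the primes of bad reduction, so that $f$ is prime to 2. Second, there is a character $\varepsilon:(\cO/\mathfrak f)^\times\to\{\pm1\}$ such that $\psi_E(b\cO)=\varepsilon(b)b$ for all $b\in\cO$ prime to $\mathfrak f$.

Let $\wp$ be the Weierstrass function of $\mathfrak L$, and, for any lattice $\Lambda$, let
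\begin{equation}\label{zeta}
\zeta(z,\Lambda)=\frac1z+\sum_{0\neq w\in\Lambda}\Big(\frac1{w+z}-\frac1w+\frac z{w^2}\Big)
\end{equation}
be its Weierstrass zeta function. Put $t(z)=\wp''(z)/2\wp'(z)$. The classical duplication formula, which is the logarithmic derivative of $\wp'(z)=-\sigma(2z)/\sigma(z)^4$ (see \cite[Ch.~I, \S5]{S2}), states that
\begin{equation}\label{t}
t(z)=\zeta(2z,\mathfrak L)-2\zeta(z,\mathfrak L).
\end{equation}

Now let $g\in\cO$ be prime to 2, and let $\psi$ be any Grossencharacter of $K$ such that $\psi(b\cO)=\eta(b)b$ for all $b\in\cO$ prime to $g$, where $\eta:(\cO/g\cO)^\times\to\{\pm1\}$ is a character, possibly imprimitive. Then $\eta(-1)=-1$, and in particular $g$ is not a unit. Write
$$
L_g(\bar\psi,s)=\sum_{(\mathfrak b,g)=1}\frac{\bar\psi(\mathfrak b)}{(N\mathfrak b)^s}
$$
for the $L$-series of $\bar\psi$ without its Euler factors at the primes dividing $g$. Let $\cA\subset\cO$ be a set of representatives of $(\cO/g\cO)^\times/\{\pm1\}$.

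\begin{prop}\label{dup}
With this notation,
$$
(\eta(2)-2)\,g\,L_g(\bar\psi,1)/\Omega_\infty=\sum_{a\in\cA}\eta(a)\,t(a\Omega_\infty/g).
$$
\end{prop}

\begin{proof}
Put $h_s(z)=\bar z/|z|^{2s}$ for $z\neq0$, and $h_s(0)=0$. Every integral ideal prime to $g$ has exactly one generator of the form $w+a$, with $w\in g\cO$ and $a\in\cA$. Hence, for $\operatorname{Re}(s)>3/2$,
$$
L_g(\bar\psi,s)=\sum_{a\in\cA}\eta(a)\sum_{w\in g\cO}h_s(w+a).
$$
The same holds with $\cA$ replaced by $2\cA$, which is another set of representatives. Also $\sum_{w\in g\cO}h_s(w)=0$, because $h_s$ is odd. Since $\eta(2)^2=1$, it follows that
$$
(\eta(2)-2)L_g(\bar\psi,s)=\sum_{a\in\cA}\eta(a)\sum_{w\in g\cO}\big(h_s(w+2a)-2h_s(w+a)+h_s(w)\big).
$$
The second partial derivatives of $h_s(z)$ with respect to the real and imaginary parts of $z$ are $O(|z|^{-1-2\operatorname{Re}(s)})$. Thus the second difference in brackets is $O(|w|^{-1-2\operatorname{Re}(s)})$ as $|w|\to\infty$, uniformly for $s$ in a compact set. The right hand side therefore converges absolutely to a holomorphic function for $\operatorname{Re}(s)>1/2$, and we may put $s=1$. As $h_1(z)=1/z$ for $z\ne0$, we see from \eqref{zeta} that the inner sum becomes $\zeta(2a,g\cO)-2\zeta(a,g\cO)$. By homogeneity and \eqref{t}, this is $(\Omega_\infty/g)\,t(a\Omega_\infty/g)$.
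\end{proof}

\section{Integrality of the slopes at 2}

Choose any place above 2 of the field of algebraic numbers in $\C$. Let $\ord$ be the corresponding valuation, with $\ord(2)=1$ and $\ord(0)=\infty$, and put
$$
\delta_E=\max\{0,\,1-\ord(a_1)\}.
$$

\begin{lem}\label{int}
If $z$ has odd order greater than 1 in $\C/\mathfrak L$, then $t(z)$ is algebraic and $\ord(t(z))\geq-\delta_E$.
\end{lem}

\begin{proof}
Let $P=(x,y)$ be the torsion point on \eqref{weq} corresponding to $z$, so that $\wp(z)=x+(a_1^2+4a_2)/12$ and $\wp'(z)=2y+a_1x+a_3$. Then
\begin{equation}\label{slope}
t(z)=\frac12\,\frac{d\wp'}{d\wp}=\frac{a_1}2+\frac{dy}{dx}
=\frac{a_1}2+\frac{3x^2+2a_2x+a_4-a_1y}{2y+a_1x+a_3}.
\end{equation}
Since \eqref{weq} has good reduction at our place, the reduction map is injective on the points of odd order \cite[Ch.~VII, Prop.~3.1]{S1}. Hence the reduction of $P$ is not zero, which means that $x$ and $y$ are integral. Nor does it have order 2, which means that $2y+a_1x+a_3$ is a unit. The last fraction in \eqref{slope} is therefore integral.
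\end{proof}

\section{Zhao's induction argument}

For non-zero $M\in\cO$, let $\chi_M$ be the character attached to $K(\sqrt M)/K$, so that $\psi_M=\psi_E\chi_M$ is the Grossencharacter of the quadratic twist $E^{(M)}$. Writing $L(\bar\psi_M,s)$ for the primitive $L$-series, we put
$$
\Lalg(\bar\psi_M,1)=L(\bar\psi_M,1)\sqrt M/\Omega_\infty .
$$

\begin{thm}\label{main}
Let $n\geq0$, and let $M=\pi_1\cdots\pi_n$, where the $\pi_i$ are distinct prime elements of $\cO$ with $\pi_i\equiv1\bmod 4$ and $(\pi_i,\mathfrak f)=1$. Then $\Lalg(\bar\psi_M,1)$ is algebraic, and
$$
\ord(\Lalg(\bar\psi_M,1))\geq n-\delta_E .
$$
\end{thm}

\begin{proof}
No two of the $\pi_i$ are associates, since $-1\not\equiv1\bmod4$. The extension $K(\sqrt{\pi_i})/K$ is tamely ramified at $\pi_i$. It is unramified elsewhere, being generated by a root of $X^2-X+(1-\pi_i)/4$, which has discriminant $\pi_i$. Thus $\chi_{\pi_i}$ has conductor $\pi_i\cO$, and $\chi_i(b)=\chi_{\pi_i}(b\cO)$ is a quadratic character of $(\cO/\pi_i\cO)^\times$.

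Take $g=fM$, and let $D$ run over the products of the $2^n$ subsets of $\{\pi_1,\dots,\pi_n\}$. Then $\psi_D$ has conductor $D\mathfrak f$, and Proposition \ref{dup} applies to it with the character $\eta_D=\varepsilon\prod_{\pi_i\mid D}\chi_i$. Define
$$
T_D=\sum_{a\in\cA}\eta_D(a)\,t(a\Omega_\infty/g).
$$
On writing out the missing Euler factors, the proposition becomes
\begin{equation}\label{euler}
T_D=\frac{(\eta_D(2)-2)\,g}{\sqrt D}\cdot\Lalg(\bar\psi_D,1)\prod_{\pi_i\nmid D}\Big(1-\frac1{\psi_D(\pi_i\cO)}\Big).
\end{equation}
The first factor on the right is a unit at 2, because $\eta_D(2)-2$ is $-1$ or $-3$. Taking $D=M$, we see that $\Lalg(\bar\psi_M,1)$ is algebraic and has the same order as $T_M$. Next, we have
\begin{equation}\label{sum}
\sum_DT_D=\sum_{a\in\cA}\varepsilon(a)\,t(a\Omega_\infty/g)\prod_{i=1}^n(1+\chi_i(a)).
\end{equation}
Each product here is 0 or $2^n$, so \eqref{sum} has order at least $n-\delta_E$ by Lemma \ref{int}.

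We now use induction on $n$. If $D\neq M$ has $k$ prime factors, then $\Lalg(\bar\psi_D,1)$ has order at least $k-\delta_E$ by the inductive hypothesis. Each of the $n-k$ Euler factors in \eqref{euler} has order at least 1, because $\psi_D(\pi_i\cO)=\pm\pi_i\equiv1\bmod2$. Hence $\ord(T_D)\geq n-\delta_E$ for all $D\neq M$, an assertion which is empty when $n=0$. Subtracting these terms from \eqref{sum} gives $\ord(T_M)\geq n-\delta_E$, as required.
\end{proof}

The bound in \cite[Theorem 4.1]{CKLZ} is $n-\phi_E$, where
$$
\phi_E=\max\{\alpha_E,\,-\ord(\Lalg(\bar\psi_E,1))\},
$$
with $\alpha_E=0$ if $a_1\in2\cO$, and $\alpha_E=1$ otherwise. Since $\delta_E\leq\alpha_E\leq\phi_E$, Theorem \ref{main} contains that result. Its case $n=0$ shows in addition that $\phi_E$ is always equal to $\alpha_E$.

\medskip

Suppose finally that $E$ is defined over $\Q$, with conductor $N(E)$ prime to 2, and that $K=\Q(\sqrt{-q})$ with $q\in\{7,11,19,43,67,163\}$. We may take \eqref{weq} to be minimal over $\Q$. For a square free integer $R$, Deuring's theorem gives $L(E^{(R)},s)=L(\bar\psi_R,s)$, and we write $\Lalg(E^{(R)},1)=\Lalg(\bar\psi_R,1)$. As in \cite{CKLZ}, a prime $p$ which splits in $K$ is called {\it special} if $p=\pi\bar\pi$ with $\pi\equiv1\bmod4$. The following statement contains Theorem 4.5 and Corollary 4.6 of that paper.

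\begin{cor}\label{rat}
Let $R\equiv1\bmod4$ be a square free integer, of either sign and prime to $N(E)$, all of whose split prime factors are special. Let $r(R)$ be the number of primes of $K$ dividing $R$. Then
$$
\ord(\Lalg(E^{(R)},1))\geq r(R)-\delta_E .
$$
If moreover $\ord(\Lalg(E,1))<0$, then
$$
\ord\big(\Lalg(E^{(R)},1)/\Lalg(E,1)\big)\geq r(R).
$$
\end{cor}

\begin{proof}
The ramified prime $q$ divides $N(E)$, and so does not divide $R$. For each inert $p\mid R$ take whichever of $\pm p$ is $1\bmod4$, and for each split $p\mid R$ take $\pi$ and $\bar\pi$ as above. The product of these $r(R)$ prime elements is $\pm R$ and is $1\bmod4$, so it equals $R$, and Theorem \ref{main} gives the first inequality. By Proposition \ref{dup} with $g=f$, and \eqref{slope}, the number $\Lalg(E,1)$ lies in a field generated over $K$ by points of odd order on $E$. Such a field is unramified over $\Q$ at 2, because $K$ is so and $E$ has good reduction there. Thus, if $\ord(\Lalg(E,1))$ is negative, it is at most $-1\leq-\delta_E$, and the second inequality follows.
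\end{proof}

We end with a numerical example. Let $E$ be the curve $X_0(49)$, with equation
$$
y^2+xy=x^3-x^2-2x-1 .
$$
Here $\delta_E=1$, and we can take $g=f=\sqrt{-7}$ and $\cA=\{1,2,4\}$, on which $\varepsilon$ is trivial. The three corresponding torsion points lie on one of the lines $2y+x=\pm\sqrt{-7}\,x$, and their abscissae are the roots of $x^3+x^2-2x-1$. These roots have sum $-1$, and their reciprocals have sum $-2$. Proposition \ref{dup} and \eqref{slope} now give
$$
-\sqrt{-7}\,\Lalg(E,1)=\pm\sum_x\frac{6x^2-3x-4}{2\sqrt{-7}\,x}=\pm\frac{-6-9+8}{2\sqrt{-7}}=\pm\frac{\sqrt{-7}}2 .
$$
Up to the choice of sign of $\Omega_\infty$, this is the known value $\Lalg(E,1)=1/2$, so the bound of Theorem \ref{main} is attained for $n=0$. By Table I of \cite{CKLZ}, it is also attained for $R=29$ and $R=145$, where $n=2$ and $n=3$.

\end{document}
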